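\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\kbar}{\overline{k}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\charact}{char}

\begin{document}

\title[Newly reducible iterates]
{Newly reducible iterates of polynomials over global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37P05, 11R09, 12E05}

\begin{abstract}
Let $f$ be a polynomial of degree $d\geq 2$ over a field $K$. Its $n$-th
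iterate is called newly reducible if it is reducible over $K$ while all
earlier iterates are irreducible. We prove a conjecture of Illig, Jones,
Orvis, Segawa, and Spinale: over every global field, there are infinitely
many polynomials of each degree with newly reducible second iterate, and
infinitely many quadratic polynomials with newly reducible third iterate.
Over every global field of positive characteristic, we construct newly
reducible $n$-th iterates for all $n\geq 2$. We also determine exactly which
quadratic maps acquire newly reducible iterates of unbounded index as the
field and the base point vary, thereby disproving a conjecture of Goksel.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field. Given $f\in K[x]$ with $d:=\deg f\geq 2$, set
$f^0(x):=x$ and $f^n:=f\circ f^{n-1}$ for $n\geq 1$. Any factorization of
$f^n$ yields a factorization of every later iterate. Hence either all the
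iterates are irreducible over $K$, in which case $f$ is called
\emph{stable}, or there is a single index at which irreducibility is lost.
This paper concerns the possible values of that index.

\begin{defin}
\label{def:newly}
Let $n\geq 2$. We say that $f\in K[x]$ has \emph{newly reducible $n$-th
iterate} over $K$ if $f^{n-1}$ is irreducible over $K$ and $f^n$ is reducible
over $K$.
\end{defin}

This property is shared by all the polynomials $\lambda^{-1}f(\lambda x)$
with $\lambda\in K^{\times}$, which we call \emph{equivalent} to $f$. An
equivalence class contains at most $d-1$ monic polynomials.

Building on Odoni's work \cite{Odoni} on Galois groups of iterates, Fein and
Schacher \cite{FS} proved that each pair $(d,n)$ occurs over some number
field. Their field depends on $d$ and $n$, and much less is known when the
field is prescribed. Over $\QQ$, infinite families were found by Preszler
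\cite{Preszler} for $(d,n)=(3,2)$ and by Goksel \cite{Goksel} for
$(d,n)=(2,3)$; see also \cite{Chamberlin} for finiteness results in quadratic
families. Illig, Jones, Orvis, Segawa, and Spinale
\cite[Theorem~1.3]{IJOSS} treated the pairs $(2,3)$, $(3,2)$, $(4,2)$, and
$(d,2)$ with $d\equiv 2 \pmod{4}$. Their results require
$\charact K\neq 2$ and further hypotheses, such as that $-1$ is not a square
or that $2$ is not a cube in $K$. They conjectured
\cite[Conjecture~1.6]{IJOSS} that over every global field there are
infinitely many examples for $(2,3)$, and for $(d,2)$ with any $d\geq 2$.

Most recently, extending work with Behajaina and Neftin \cite{BKN}, K\"onig
\cite[Theorem~1.3]{Konig} classified the polynomials $g\in\QQ[x]$ for which
$g(x+a)-a$ has newly reducible $n$-th iterate for infinitely many $a\in\ZZ$.
His list provides the further pairs $(4m,2)$ and $(2m,3)$ over $\QQ$, for $m$
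odd. It contains no polynomial whose degree is odd or divisible by $8$, and
to our knowledge the conjecture was open over $\QQ$ in every such degree
other than~$3$.

Our first result proves the conjecture in full. It also extends K\"onig's
pairs $(2m,3)$ from $\QQ$ to other global fields.

\begin{thm}
\label{thm:main1}
Let $K$ be a global field, of any characteristic.
\begin{enumerate}
\item For every $d\geq 2$, infinitely many monic $f\in K[x]$ of degree $d$
have newly reducible second iterate over $K$.
\item Infinitely many monic quadratic $f\in K[x]$ have newly reducible third
iterate over $K$.
\item If $d\equiv 2\pmod{4}$ and $\charact K\nmid d$, then infinitely many
pairwise inequivalent $f\in K[x]$ of degree $d$ have newly reducible third
iterate over $K$.
\end{enumerate}
\end{thm}

Statements~(1) and~(2) both come from one elementary identity for trinomials.
The same identity leads to a cubic in $\QQ[x]$ whose second iterate is newly
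reducible with three distinct cubic factors, which answers
\cite[Question~1.9]{IJOSS}; see Example~\ref{ex:cubic}.

We know of no example over $\QQ$ with $n\geq 4$, in any degree. In positive
characteristic, the subject of \cite[Question~1.4]{IJOSS}, our second result
shows that every index occurs over every global field.

\begin{thm}
\label{thm:main2}
Let $K$ be a global field of characteristic $p>0$, let $n\geq 2$, and let $d$
be a positive multiple of $p^n$. Then infinitely many monic $f\in K[x]$ of
degree $d$ have newly reducible $n$-th iterate over $K$.
\end{thm}

One may instead fix the map up to conjugacy and let the field vary. Recall
that a quadratic polynomial is \emph{postcritically finite} if its finite
critical point has finite orbit. Goksel \cite[Conjecture~4.4]{Goksel}
proposed that for a monic such polynomial, over any field of characteristic
other than~$2$, stability is detected by one iterate whose index depends only
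on the critical orbit. Our third result shows that such a bound exists
precisely when the critical value of $x^2+c$ lands on $0$ or on $-c$.

\begin{thm}
\label{thm:main3}
Let $k$ be a global field with $\charact k\neq 2$, let $g(x)=x^2+c\in k[x]$,
and write $c_j:=g^j(0)$. Let $D(c)$ be the set of integers $n\geq 2$ for
which there exist a field extension $K/k$ and an element $a\in K$ such that
$g(x+a)-a$ has newly reducible $n$-th iterate over $K$.
\begin{enumerate}
\item If $c_m=0$ for some $m\geq 1$, then $n\leq 2m$ for all $n\in D(c)$.
\item If $c_r=-c$ for some $r\geq 2$, then $n\leq r$ for all $n\in D(c)$.
\item In all other cases, $D(c)$ contains every $n\geq 2$. Moreover, one may
take $a\in k$ and $K/k$ finite.
\end{enumerate}
\end{thm}

Statements~(1) and~(2) follow from a familiar norm argument (compare
\cite[Proposition~4.2]{Jones} and \cite[Section~4]{Goksel}), and we include
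them to make the classification complete. The new part is Statement~(3). It
applies to postcritically finite maps such as the one in
Example~\ref{ex:goksel}, so Goksel's conjecture is false, even for number
fields.

Two questions from \cite{IJOSS} that we do not resolve are whether the pair
$(2,4)$ occurs over $\QQ$, and whether the polynomials of
Theorem~\ref{thm:main1} can always be chosen both monic and integral.

We proceed as follows. Section~\ref{sec:prelim} fixes notation and records
two ways of producing irreducible polynomials. In Section~\ref{sec:tri} we
give the trinomial identity and prove Theorem~\ref{thm:main1}.
Section~\ref{sec:charp} constructs chains of Artin--Schreier relations and
deduces Theorem~\ref{thm:main2}. In Section~\ref{sec:quad} we use commutators
of inertia elements to build finite groups of tree automorphisms, and from
them we obtain Theorem~\ref{thm:main3}. Section~\ref{sec:ex} contains
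explicit examples.

\section{Preliminaries}
\label{sec:prelim}

The symbols below keep their meaning in all later sections.
\begin{tabbing}
\hspace{8mm} \= \hspace{15mm} \= \kill
\> $K$: \> a field \\
\> $g$: \> a polynomial of degree $d\geq 2$ \\
\> $a$: \> a base point for $g$, lying in the ground field \\
\> $g_a$: \> the conjugate $g_a(x):=g(x+a)-a$ \\
\> $T_m$: \> the monic Chebyshev polynomial, with
$T_m(z+z^{-1})=z^m+z^{-m}$
\end{tabbing}

Since $g_a^n(x)=g^n(x+a)-a$, the polynomial $g_a$ has newly reducible $n$-th
iterate if and only if $g^{n-1}-a$ is irreducible and $g^n-a$ is reducible.

We will use \emph{Capelli's Lemma}: if $h\in K[x]$ is irreducible with root
$\alpha$, and $w\in K[x]$ is nonconstant, then $h\circ w$ is irreducible over
$K$ if and only if $w-\alpha$ is irreducible over $K(\alpha)$. This follows
by comparing degrees in the tower $K\subseteq K(\alpha)\subseteq K(\beta)$,
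where $w(\beta)=\alpha$, and it needs no separability hypothesis.

\begin{lemma}
\label{lem:newton}
Let $K$ be a global field, and let $\Theta\in K[x]$ be nonconstant. Then
$\Theta-t$ is irreducible over $K$ for infinitely many $t\in K$.
\end{lemma}

\begin{proof}
Let $A$ and $e$ be the leading coefficient and the degree of $\Theta$, and
let $v$ be a valuation of $K$ with value group $\ZZ$. Take any $t$ for which
$v(t/A)$ is prime to $e$ and so negative that the Newton polygon of
$\Theta-t$ has only one segment. In any extension of $v$, each root has
valuation $v(t/A)/e$. It therefore generates an extension of ramification
index at least $e$.
\end{proof}

We also need Hilbert's Irreducibility Theorem for a global field $K$, in the
following form; see \cite[Chapters~12 and~13]{FJ}. Let
$L=K(t_1,\ldots,t_r)$ be a rational function field, and let $F\in L[x]$ be
separable. Then for a Zariski dense set of points of $K^r$, the
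specialization of $F$ is separable of the same degree and has the same Galois
group, as a permutation group on the roots.

\begin{lemma}
\label{lem:special}
With $K$ and $L$ as above, let $f\in L[x]$ have degree $d$ and leading
coefficient $A$. Suppose that $f$ has newly reducible $n$-th iterate over
$L$, that $f^{n-1}$ is separable, and that at least one of $f'(0)$ and
$A\,f(0)^{d-1}$ does not lie in $K$. Then infinitely many pairwise
inequivalent specializations of $f$ have degree $d$ and newly reducible
$n$-th iterate over $K$.
\end{lemma}

\begin{proof}
Fix a nontrivial factorization of $f^n$ over $L$. On a nonempty Zariski open
set, $f$ and the two factors specialize to polynomials of the same degrees.
At a Zariski dense set of $K$-points of this open set, $f^{n-1}$ remains
irreducible. A nonconstant rational function takes infinitely many values on
a Zariski dense set, and both $f'(0)$ and $A\,f(0)^{d-1}$ are unchanged by
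equivalence.
\end{proof}

\section{Proving Theorem~\ref{thm:main1}}
\label{sec:tri}

\subsection{An identity for trinomials}

The next lemma makes two consecutive preimages of a point proportional to one
another.

\begin{lemma}
\label{lem:tri}
Let $g(x)=Ax^d+Bx+C$ have coefficients in a field $F$, and suppose that
$u,\alpha\in F$ satisfy
\begin{equation}
\label{eq:tricond}
B(u-u^d)=1 \quad\text{and}\quad u^d(C-\alpha)=C .
\end{equation}
Then $g(ux)-x=u^d\big(g(x)-\alpha\big)$. In particular, if $g(\beta)=\alpha$,
then $g(u\beta)=\beta$.
\end{lemma}

\begin{proof}
We have $g(ux)-x=Au^dx^d+(Bu-1)x+C$. By~\eqref{eq:tricond}, the last two
coefficients equal $u^dB$ and $u^d(C-\alpha)$.
\end{proof}

To obtain a newly reducible second iterate, we will take $\alpha$ to be the
base point. To obtain a third, we apply the lemma one level higher, with $u$
and $\alpha$ in a quadratic extension.

\begin{prop}
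\label{prop:quadfam}
Let $K$ be any field, let $B$ be an indeterminate, and define
\[ C:=\frac{B}{B^2-2B-2}, \qquad a:=C-(2B+1)C^2, \qquad g(x):=x^2+Bx+C. \]
Then $g_a$ has newly reducible third iterate over $K(B)$.
\end{prop}

\begin{proof}
\textbf{Step 1}.
Let $y$ satisfy $y^2-By+B=0$. Then $B=y^2/(y-1)$, so $K(y)$ is a separable
quadratic extension of $K(B)$. Write $\Tr$ and $\Nm$ for its trace and norm,
and set
\[ u:=1/y \quad\text{and}\quad \alpha:=C(1-y^2)=C(1+B-By). \]
These elements satisfy~\eqref{eq:tricond} with $d=2$. Since $BC\neq 0$, the
element $\alpha$ generates $K(y)$ over $K(B)$. From $\Tr(y)=\Nm(y)=B$, we
obtain
\begin{align*}
\Tr(\alpha)&=C(2+2B-B^2)=-B, \\
\Nm(\alpha)&=C^2\Nm(1-y)\Nm(1+y)=(2B+1)C^2 .
\end{align*}
Hence the minimal polynomial of $\alpha$ over $K(B)$ is
$x^2+Bx+(2B+1)C^2$, which is $g-a$.

\medskip

\textbf{Step 2}.
We claim that $g(x)-\alpha=x^2+Bx+Cy^2$ has no root in $K(y)$. If $Bz$ were
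such a root, then
\[ z(z+1)=-\frac{Cy^2}{B^2}=-\frac{(y-1)^3}{y^4-2y^3+4y-2}. \]
The last denominator equals $1$ at $y=1$. Thus, in every characteristic, the
right side is a rational function of degree $4$ with a triple zero at $y=1$.
It follows that $z$ and $z+1$ have degree $2$ and are regular at $y=1$. They
cannot both vanish there, so one of them has a triple zero, which is
impossible in degree~$2$. This proves the claim, and by Capelli's Lemma,
$g^2-a$ is irreducible over $K(B)$.

\medskip

\textbf{Step 3}.
Let $g(\beta)=\alpha$. By Lemma~\ref{lem:tri}, $u\beta$ is a root of $g^3-a$.
It lies in $K(y,\beta)$, which has degree $4$ over $K(B)$. As $g^3-a$ has
degree $8$, it is reducible.
\end{proof}

\subsection{Chebyshev twists}

We pass from degree $2$ to degree $2m$ by moving a Chebyshev polynomial past
the iterates of a quadratic. This device underlies the family in
\cite[Theorem~1.3(b)]{Konig}, where the quadratic is conjugate to $x^2-1$. In
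order to handle arbitrary ground fields, we apply it to a two-parameter
family of quadratics; compare \cite[Theorem~1.7]{IJOSS}.

\begin{lemma}
\label{lem:cheb}
Let $F$ be a field with $\charact F\neq 2$, let $q(x)=x^2+c$ with
$c\in F^{\times}$, and let $m\geq 1$ be odd. Then there are polynomials
$w,w_1,w_2\in F[x]$ of degree $m$ such that $g:=q\circ w$ satisfies
\[ g^2=q^2\circ w_1\circ w \quad\text{and}\quad
g^3=q^3\circ w_2\circ w_1\circ w. \]
\end{lemma}

\begin{proof}
Let $\Lambda(z):=c+c^2(z+2)/4$, let $\nu_1:=2/c$, and let $\nu_2$ be a square
root of $-2/c$. Since $T_2(z)+2=z^2$ and $T_4(z)+2=(z^2-2)^2$, we have
\[ q(x)=\Lambda\big(T_2(\nu_1x)\big) \quad\text{and}\quad
q^2(x)=\Lambda\big(T_4(\nu_2x)\big). \]
Define $w:=\Lambda\circ T_m\circ\Lambda^{-1}$ and
$w_i(x):=T_m(\nu_ix)/\nu_i$. These lie in $F[x]$, because $T_m$ is an odd
polynomial and $\nu_i^2\in F$. Chebyshev polynomials commute, so
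$w\circ q=q\circ w_1$ and $w\circ q^2=q^2\circ w_2$. The first relation gives
the formula for $g^2$. Substituting that formula into
$g^3=q\circ w\circ g^2$ and using the second relation gives the formula for
$g^3$.
\end{proof}

\begin{prop}
\label{prop:chebfam}
Let $K$ be a field with $\charact K\neq 2$, and let $m\geq 1$ be odd. Then
there exist a rational function field $L$ in two variables over $K$, elements
$c,a\in L$ that are algebraically independent over $K$, and $g\in K(c)[x]$ of
degree $2m$, such that $g_a$ has newly reducible third iterate over $L$.
\end{prop}

\begin{proof}
\textbf{Step 1}.
Let $s,t$ be indeterminates, $M:=K(s,t)$, and $L:=K(s+t,st)$. Define
\[ c:=\frac{s^4+t^4}{4(2-s^2-t^2)}\in L, \qquad q(x):=x^2+c, \qquad
R(x):=c-cx^2-\frac{x^4}{4}. \]
The choice of $c$ gives $R(t)=-R(s)$. Set $\alpha:=R(s)$ and $a:=q(\alpha)$.
Exchanging $s$ and $t$ negates $\alpha$, so $a\in L$. The function
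\[ \alpha-c=-s^2\big(c+s^2/4\big) \]
has a simple pole along the conic $s^2+t^2=2$, as does
$\alpha=c(1-s^2)-s^4/4$. Hence $\alpha\neq 0$, so that $M=L(\alpha)$, and
$\alpha-c$ is not a square in $M$. By Capelli's Lemma, $q^2-a$ is irreducible
over $L$. On the other hand,
\[ q^2(x)-\alpha=\Big(x^2+sx+c+\frac{s^2}{2}\Big)
\Big(x^2-sx+c+\frac{s^2}{2}\Big). \]
Thus $q^3-a$ has a root of degree at most $4$ over $L$, and it is reducible.

\medskip

\textbf{Step 2}.
Starting from $K(c,a)$ and adjoining $\alpha,s^2,s,t^2,t$ in turn, we reach
$M$ by extensions of degree at most $2$. In particular, $c$ and $a$ are
algebraically independent over $K$. Take $g,w,w_1,w_2$ as in
Lemma~\ref{lem:cheb}, with $F=K(c)$. Since $q^3-a$ is reducible over $L$, so
is $g^3-a$.

Let $q(\beta)=\alpha$. Then $\beta$ is transcendental over $K(c)$, and so
$w_1(w(x))-\beta$ is irreducible over $K(c,\beta)$. This polynomial has odd
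degree, whereas the tower above shows that $L(\beta)=M(\beta)$ has $2$-power
degree over $K(c,\beta)$. It therefore remains irreducible over $L(\beta)$.
By Capelli's Lemma, $g^2-a$ is irreducible over $L$.
\end{proof}

\subsection{Specializing}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
\textbf{Statement (1)}:
Fix $u\in K$ with $u\neq u^d$, and let $B:=1/(u-u^d)$. By
Lemma~\ref{lem:newton}, there are infinitely many $t\in K$ for which
$x^d+Bx-t$ is irreducible. For each of them, set
\[ g(x):=x^d+Bx-u^dt \quad\text{and}\quad a:=(1-u^d)t. \]
Then $g-a=x^d+Bx-t$ is irreducible, and~\eqref{eq:tricond} holds with
$\alpha=a$. If $g(\beta)=a$, then by Lemma~\ref{lem:tri}, $u\beta$ is a root
of $g^2-a$ of degree $d<d^2$ over $K$. Hence the monic polynomial $g_a$ has
newly reducible second iterate. Its constant term $a^d+Ba-t$ is a nonconstant
polynomial in $t$, so infinitely many different polynomials arise.

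\textbf{Statement (2)}:
Let $f=g_a$ be the monic polynomial of Proposition~\ref{prop:quadfam}. The
irreducible polynomial $f^2$ is separable, because $f'\neq 0$. Both $C$ and
$a$ vanish at $B=\infty$, so $f'(0)=2a+B$ is not in $K$. Now apply
Lemma~\ref{lem:special}.

\textbf{Statement (3)}:
Let $f=g_a$ be as in Proposition~\ref{prop:chebfam}, with $m=d/2$. The
irreducible polynomial $f^2$ is separable, because $\charact K\nmid d$. The
leading coefficient $A$ of $f$ lies in $K(c)$, while $f(0)=g(a)-a$ is
transcendental over $K(c)$. Thus $A\,f(0)^{d-1}\notin K$, and
Lemma~\ref{lem:special} applies again.
\end{proof}

\section{Proving Theorem~\ref{thm:main2}}
\label{sec:charp}

In this section, $K$ is a global field of characteristic $p>0$, and
$\wp(z):=z^p-z$. For $P,Q\in K[x]$, we write $P\equiv Q$ if $P-Q=\wp(S)$ for
some $S\in K[x]$. Because $\wp$ is additive, this is an equivalence relation
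compatible with sums. It is also preserved when a polynomial is substituted
for $x$, and $P^p\equiv P$ for every $P$.

\subsection{Artin--Schreier chains}

\begin{defin}
\label{def:chain}
A \emph{chain of length $n$} for $g\in K[x]$ is a sequence
$\lambda_1,\ldots,\lambda_n\in K^{\times}$ such that, with $\lambda_0:=0$, we
have
\[ \lambda_j\, g(x)\equiv\lambda_{j-1}\,x \quad\text{for } j=1,\ldots,n. \]
\end{defin}

\begin{prop}
\label{prop:chain}
Suppose that $g\in K[x]$ has degree $d\geq 2$ and has a chain of length
$n\geq 2$. Then $g_a$ has newly reducible $n$-th iterate over $K$ for
infinitely many $a\in K$.
\end{prop}

\begin{proof}
Substituting iterates of $g$ into the relations of
Definition~\ref{def:chain} gives
\[ \lambda_n g^i\equiv\lambda_{n-1}g^{i-1}\equiv\cdots\equiv\lambda_{n-i}\,x
\quad\text{for } 1\leq i\leq n. \]
Taking $i=n-1$ and $i=n$, we obtain $\psi,\chi\in K[x]$ such that
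\begin{equation}
\label{eq:psichi}
\lambda_n g^{n-1}(x)=\lambda_1x+\wp\big(\psi(x)\big)
\quad\text{and}\quad
\lambda_n g^n(x)=\wp\big(\chi(x)\big).
\end{equation}
Here $p\deg\psi=d^{n-1}$ and $p\deg\chi=d^n$. The polynomial
\[ \Theta(y):=y+\psi\big(\wp(y)/\lambda_1\big) \]
therefore has degree $d^{n-1}$. By Lemma~\ref{lem:newton}, $\Theta-t$ is
irreducible for infinitely many $t\in K$. For any such $t$, set
$a:=\wp(t)/\lambda_n$; this yields infinitely many values of $a$.

Let $\Theta(\eta)=t$, and let $\beta:=\wp(\eta)/\lambda_1$, so that
$\eta+\psi(\beta)=t$. By~\eqref{eq:psichi},
\[ \lambda_n g^{n-1}(\beta)=\wp(\eta)+\wp\big(\psi(\beta)\big)=\wp(t), \]
so $\beta$ is a root of $g^{n-1}-a$. Since $\eta=t-\psi(\beta)$, the field
$K(\beta)=K(\eta)$ has degree $d^{n-1}$ over $K$. Thus $g^{n-1}-a$ is
irreducible. Finally,
\[ \lambda_n\big(g^n(x)-a\big)=\wp\big(\chi(x)-t\big)
=\prod_{i\in\FF_p}\big(\chi(x)-t-i\big) \]
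is reducible.
\end{proof}

\subsection{Prescribing a chain}

We now choose the chain first and then solve for $g$. The linear forms in the
next proof are values of Ore's adjoint of an additive polynomial; see
\cite[Section~1.7]{Goss}.

\begin{lemma}
\label{lem:moore}
Let $n,m\geq 1$. Then some monic $g\in K[x]$ of degree $mp^n$ has a chain of
length $n$.
\end{lemma}

\begin{proof}
Since $K$ is infinite, there are $\mu_1,\ldots,\mu_n\in K$ that are linearly
independent over $\FF_p$. Let $\lambda_j:=\mu_j^{p^n}$ and $\lambda_0:=0$.
For $b=(b_0,\ldots,b_n)\in K^{n+1}$, define
\[ P_b(x):=\sum_{i=0}^n (b_ix)^{p^i} \quad\text{and}\quad
\ell_j(b):=\sum_{i=0}^n \mu_j^{p^{n-i}}b_i . \]
Then for each $j=1,\ldots,n$,
\[ \lambda_jP_b(x)=\sum_{i=0}^n\big(\mu_j^{p^{n-i}}b_ix\big)^{p^i}
\equiv\ell_j(b)\,x. \]
Up to the order of its columns, the $n\times n$ matrix of coefficients of
$b_0,\ldots,b_{n-1}$ in $\ell_1,\ldots,\ell_n$ is the Moore matrix of
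$\mu_1^p,\ldots,\mu_n^p$. It is invertible. Indeed, a linear relation among
its columns would give a nonzero additive polynomial of degree at most
$p^{n-1}$ vanishing on the $p^n$ elements of the $\FF_p$-span of the
$\mu_j^p$.

Consequently, there exist $b,b'\in K^{n+1}$ with
\[ b_n=1,\quad \ell_j(b)=0, \qquad\text{and}\qquad
b'_n=0,\quad \ell_j(b')=\lambda_{j-1} \]
for all $j=1,\ldots,n$. The polynomial $g(x):=P_b(x^m)+P_{b'}(x)$ is monic of
degree $mp^n$, and it satisfies $\lambda_jg(x)\equiv\lambda_{j-1}x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Take $g$ as in Lemma~\ref{lem:moore}, with $m=d/p^n$, and apply
Proposition~\ref{prop:chain}. The resulting polynomials $g_a$ are monic of
degree $d$. Their constant terms $g(a)-a$ take infinitely many values.
\end{proof}

\section{Proving Theorem~\ref{thm:main3}}
\label{sec:quad}

In this section, $k$, $g(x)=x^2+c$, and $c_j=g^j(0)$ are as in
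Theorem~\ref{thm:main3}.

\subsection{Finite groups of tree automorphisms}

Let $\kbar$ be an algebraic closure of $k$, and let $t$ be an indeterminate.
The sets $g^{-n}(t)$, for $n\geq 0$, form the levels of a binary rooted tree
$\calT$, in which each node $z\neq t$ is joined to $g(z)$. Let $\Omega$ be
the field generated over $\kbar$ by all the nodes. The group
$G:=\Gal(\Omega/\kbar(t))$ acts faithfully on $\calT$.

Pink \cite{Pink} described $G$ by explicit generators, and the normal
subgroup $N$ below is modeled on those in his analysis. We need only one
inertia element, so we argue directly.

\begin{prop}
\label{prop:finite}
Suppose that $c_j\notin\{0,-c\}$ for all $j\geq 1$. Then for each $n\geq 0$,
the group $G$ has a subgroup $E_n\cong(\ZZ/2\ZZ)^n$ that acts transitively on
level $n$ of $\calT$.
\end{prop}

\begin{proof}
\textbf{Step 1}.
Let $\pm\beta$ be the two nodes at level $1$, and let $\calT_+$ and $\calT_-$
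be the subtrees rooted at $\beta$ and $-\beta$. The stabilizer of $\beta$ in
$G$ is $G_\beta:=\Gal(\Omega/\kbar(\beta))$. Let $R$ be the normal subgroup
of $G_\beta$ consisting of the elements that fix every node of $\calT_-$. It
acts faithfully on $\calT_+$.

The $\kbar$-isomorphism $\kbar(t)\to\kbar(\beta)$ with $t\mapsto\beta$
extends to an isomorphism from $\Omega$ to the field generated by $\calT_+$.
This identifies $\calT$ with $\calT_+$, and it identifies $G$ with the group
of automorphisms of $\calT_+$ induced by $G_\beta$. Under this
identification, $R$ corresponds to a normal subgroup $N$ of $G$. We denote
the resulting isomorphism $N\to R$ by $\rho\mapsto\hat{\rho}$. Thus
$\hat{\rho}$ acts on $\calT_+$ as $\rho$ acts on $\calT$, and it acts
trivially on $\calT_-$.

\medskip

\textbf{Step 2}.
We claim that $N$ contains an involution $\sigma$ exchanging $\beta$ and
$-\beta$.

Let $I\subseteq G_\beta$ be an inertia group over the place $\beta=c$ of
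$\kbar(\beta)$. The residue field is algebraically closed. Hence the sizes of
the orbits of $I$ on $g^{-n}(\pm\beta)$ are the ramification indices of $g^n$
at the points of $g^{-n}(\pm c)$, with matching signs. The ramification index
of $g^n$ at a point $z\in\kbar$ is $2^e$, where $e$ is the number of integers
$0\leq j<n$ with $g^j(z)=0$.

Since $-c$ is not one of the $c_j$, all the indices over $-c$ equal $1$, and
so $I\subseteq R$. Since $0$ is not periodic, all the indices over $c$ are at
most $2$, and so every element of $I$ has order at most $2$. Finally, $g$ is
ramified over $c$, so some element of $I$ exchanges the two nodes of
$g^{-1}(\beta)$. That element is $\hat{\sigma}$ for an involution
$\sigma\in N$ as claimed.

\medskip

\textbf{Step 3}.
We construct the groups $E_n$ inside $N$ by induction, beginning with the
trivial group $E_0$. Given $E_n\subseteq N$, define
\[ \delta(\rho):=\hat{\rho}\,\sigma\hat{\rho}\,\sigma
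\quad\text{for } \rho\in E_n. \]
Because $\hat{\rho}^2=1$, this element is the commutator
$(\hat{\rho}\sigma\hat{\rho}^{-1})\sigma^{-1}$. It lies in $N$, since
$\sigma\in N$ and $N$ is normal in $G$.

The group $R$ moves only nodes of $\calT_+$, and $\sigma R\sigma$ moves only
nodes of $\calT_-$, so these two groups commute. It follows that $\delta$ is
a homomorphism, and that $\sigma\delta(\rho)\sigma=\delta(\rho)$. Moreover,
$\delta(\rho)$ agrees with $\hat{\rho}$ on $\calT_+$. Hence $\delta$ is
injective, and $\delta(E_n)$ fixes $\beta$ and acts transitively on
$g^{-n}(\beta)$. As $\sigma$ exchanges $\calT_+$ and $\calT_-$, the group
\[ E_{n+1}:=\delta(E_n)\times\langle\sigma\rangle\subseteq N \]
is isomorphic to $(\ZZ/2\ZZ)^{n+1}$ and is transitive on level $n+1$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
\textbf{Statements (1) and (2)}:
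Suppose that $g_a$ has newly reducible $n$-th iterate over $K$. Let
$\beta_0:=a$, choose $\beta_j$ with $\beta_j^2=\beta_{j-1}-c$ for
$j=1,\ldots,n-1$, and write $K_j:=K(\beta_j)$. Then
\begin{equation}
\label{eq:degtwo}
[K_j:K_{j-1}]=2 \quad\text{for } 1\leq j\leq n-1,
\end{equation}
and by Capelli's Lemma, $\beta_{n-1}-c$ is a square in $K_{n-1}$. For
$b\in K$, the norm from $K_j$ to $K_{j-1}$ of $\pm(b-\beta_j)$ is
$b^2-\beta_j^2=g(b)-\beta_{j-1}$. Taking norms repeatedly, we find that
\begin{equation}
\label{eq:squares}
c_j-\beta_{n-j} \text{ is a square in } K_{n-j}
\quad\text{for } 2\leq j\leq n.
\end{equation}

Assume that $c_m=0$ and $n\geq 2m+1$. Then $c_{m+1}=c_{2m+1}=c$.
By~\eqref{eq:squares} with $j=2m+1$, the nonzero element $-\beta_{n-2m}^2$ is
a square in $K_{n-2m-1}$. Hence $-1$ is a square in
$K_{n-2m}\subseteq K_{n-m-1}$. By~\eqref{eq:squares} with $j=m+1$, the
element $-\beta_{n-m}^2$ is also a square in $K_{n-m-1}$. Therefore
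$\beta_{n-m}\in K_{n-m-1}$, contradicting~\eqref{eq:degtwo}.

Assume instead that $c_r=-c$, with $r\geq 2$ and $n\geq r+1$.
By~\eqref{eq:squares}, $-c-\beta_{n-r}$ is a square in $K_{n-r}$. So is its
conjugate over $K_{n-r-1}$, which is $\beta_{n-r}-c=\beta_{n-r+1}^2$. Since
$n-r+1\leq n-1$, this again contradicts~\eqref{eq:degtwo}.

\textbf{Statement (3)}:
Here $c_j\notin\{0,-c\}$ for all $j\geq 1$, since $c_1=-c$ would force
$c_1=0$. Fix $n\geq 2$, and let $\Gamma$ be the Galois group of
$(g^{n-1}-t)(g^n-t)$ over $k(t)$. Restricting the group $E_{n-1}$ of
Proposition~\ref{prop:finite} gives a subgroup $H\subseteq\Gamma$ of order at
most $2^{n-1}$ that is transitive on the roots of $g^{n-1}-t$.

By Hilbert's Irreducibility Theorem, some specialization $t\mapsto a\in k$
preserves $\Gamma$ and its action on the roots of both factors. Let $K$ be
the fixed field of $H$ in the specialized splitting field. Then $g^{n-1}-a$
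is irreducible over $K$. However, $g^n-a$ has degree $2^n$ and splits over an
extension of $K$ of degree at most $2^{n-1}$, so it is reducible over $K$.
\end{proof}

\section{Examples}
\label{sec:ex}

\begin{example}
\label{ex:alldeg}
Let $d\geq 2$, and let $\ell$ be a prime not dividing $2^d-2$. In the proof
of Theorem~\ref{thm:main1}(1), take $K=\QQ$, $u=2$, and $t=1/\ell$. The
$\ell$-adic Newton polygon shows that $x^d+Bx-t$ is irreducible. Hence
\[ f(x)=\Big(x-\frac{2^d-1}{\ell}\Big)^d
-\frac{1}{2^d-2}\Big(x-\frac{2^d-1}{\ell}\Big)-\frac{1}{\ell} \]
is irreducible over $\QQ$, while $f^2$ has a factor of degree $d$.
\end{example}

\begin{example}
\label{ex:golden}
Setting $B=-1$ in Proposition~\ref{prop:quadfam} gives $C=-1$ and $a=0$. We
recover $x^2-x-1$, whose newly reducible third iterate over $\QQ$ was
observed in \cite{IJOSS}. In characteristic~$2$, the same family becomes
\[ g(x)=x^2+Bx+\frac{1}{B}, \qquad a=\frac{B+1}{B^2}, \]
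which is an example over the global field $\FF_2(B)$.
\end{example}

\begin{example}
\label{ex:cubic}
The conditions~\eqref{eq:tricond} hold with $u=1/2$ and $\alpha=a$ for
\[ g(x)=\frac{-2x^3+24x+92}{9} \quad\text{and}\quad a=-\frac{644}{9}. \]
We have $g(2x)-a=-\frac{16}{9}(x^3-3x-46)$, and this cubic has no root
modulo~$5$. Thus $g-a$ is irreducible over $\QQ$. Lemma~\ref{lem:tri}
predicts the first factor in the identity
\begin{multline*}
\frac{6561}{16}\big(g^2(x)-a\big)\\
=(x^3-3x-46)(x^3-9x^2+15x+26)(x^3+9x^2+33x+44).
\end{multline*}
To verify it, note that both sides equal $Z^3-138Z^2+6105Z-52624$, where
$Z=x^3-12x$. Each root of $g^2-a$ has degree at least $3$ over $\QQ$, so the
three factors are irreducible. Hence the second iterate of $g_a$ is newly
reducible with three distinct cubic factors, as asked for in
\cite[Question~1.9]{IJOSS}.
\end{example}

\begin{example}
\label{ex:AS}
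When the constant field is allowed to depend on $n$,
Proposition~\ref{prop:chain} applies already in degree $p$. Let $q=p^{p^e}$
with $e\geq 1$, let $K=\FF_q(T)$, and let $g(x)=x^p-x$. For
$\lambda\in\FF_q$, we have $\lambda g(x)\equiv(\lambda^{1/p}-\lambda)x$. The
$\FF_p$-linear map $\lambda\mapsto\lambda^{1/p}-\lambda$ on $\FF_q$ is
nilpotent with one-dimensional kernel, so it is a single Jordan block of size
$p^e$. Thus $g$ has a chain of each length $2\leq n\leq p^e$, and for each
such $n$, some $g_a$ has newly reducible $n$-th iterate over $K$.
\end{example}

\begin{example}
\label{ex:goksel}
Let $c$ be a root of $c^3+2c^2+2c+2$, and let $k=\QQ(c)$. Then
$c_3+c_2=c(c^3+2c^2+2c+2)=0$, so the critical orbit of $x^2+c$ is
\[ 0\mapsto c\mapsto c^2+c\mapsto -(c^2+c)\mapsto -(c^2+c). \]
Since $c\notin\{0,-1,-2\}$, no $c_j$ with $j\geq 1$ equals $0$ or $-c$. By
Theorem~\ref{thm:main3}(3), for every $n\geq 2$ there are a number field $K$
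and a monic conjugate of this one postcritically finite map whose first $n-1$
iterates are irreducible over $K$, but which is not stable over $K$.
\end{example}

\end{document}
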